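\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\SV}{SV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Approximation with Prescribed Critical Values]{Polynomial and Rational Approximation with Prescribed Critical Values}
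\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally uniform limits of polynomials whose critical values lie in a given closed set, and we control the critical points of the approximants as well. It follows that in the theorems of Runge and Mergelyan, for a function $f$ on a compact set $K$, the critical values can be placed in any neighborhood of $f(\partial K)$ and the critical values of $f$, and the poles can be prescribed exactly. The first statement is optimal, and the second answers a question of Bishop and Lazebnik. The neighborhood can be dispensed with for Jordan domains, but not for all compact sets.
\end{abstract}

\maketitle

\section{Introduction}

Bishop and Lazebnik proved the following refinement of Runge's theorem.

\begin{thm}[{\cite[Theorem A]{BL}}]\label{BLthm}
Let $K\subset\C$ be compact with connected complement, let $\cD\supset K$ be a domain, and let $f$ be holomorphic near $K$. For every $\eps>0$ there is a polynomial $p$ with $\|p-f\|_K<\eps$ whose critical points lie in $\cD$ and whose critical values lie within $\eps$ of the polynomially convex hull $\widehat{f(K)}$.
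\end{thm}

They also treat Mergelyan's theorem and rational approximation. In the rational case the poles are located only up to a small error, and they ask whether this error is necessary. We answer that question, and we determine where the critical values can be put. The results require some notation.

\begin{notation}
We write $\CP(f)$ for the set of critical points of $f$ other than poles, and $\CV(f):=f(\CP(f))$. For a closed set $S\subset\C$ and a holomorphic $F:U\to\C$, we write $\SV(F)\subset S$ (the \emph{singular values} of $F$ lie in $S$) if, for every disc $D\subset\C\setminus S$, $F$ maps each component of $F^{-1}(D)$ conformally onto $D$. Thus $F$ is a covering over $\C\setminus S$, and any value that $F$ takes identically on a component of $U$ lies in $S$.

An \emph{analytic domain} is a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves. An \emph{analytic region} is a finite union of analytic domains with disjoint closures. We let $N_\eps X$ be the $\eps$-neighborhood of $X$, and $A(K)$ the set of continuous functions on $K$ that are holomorphic in $\inter K$.
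\end{notation}

\begin{thmx}[Polynomial limits]\label{A}
Let $S\subset\C$ be closed, with at least two points. Let $U\subset\C$ be an open set with simply connected components, $\cD\supset U$ a domain, and $F$ a holomorphic function on $U$ with $\SV(F)\subset S$. Then there are polynomials $p_n\to F$, locally uniformly in $U$, such that
\begin{enumerate}
\item $\CP(p_n)\subset\cD$,
\item $\CV(p_n)\subset S$.
\end{enumerate}
Conversely, let $S$ be any closed set, and suppose polynomials with critical values in $S$ converge locally uniformly on a domain $V$ to a nonconstant function. Then this function extends to a holomorphic $F$ on a simply connected domain $U\supset V$, with $\SV(F)\subset S$.
\end{thmx}

For example, a universal covering of $\C\setminus\{0,1\}$ by any simply connected domain is a limit of Shabat polynomials (polynomials with at most two critical values) whose critical points all lie in that domain.

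\begin{thmx}[Rational limits]\label{B}
Let $S\subset\C$ be closed, with at least two points. Let $U$ be an analytic region, $\cD\supset\overline U$ a domain, and $P$ a set consisting of one point from each component of $\Chat\setminus\overline U$. Let $F$ be holomorphic on $U$ and nonconstant on each component, with $\SV(F)\subset S$. Then there are rational functions $r_n\to F$, locally uniformly in $U$, such that
\begin{enumerate}
\item $r_n$ has exactly $|P|$ distinct poles, and they converge to the points of $P$,
\item $\CP(r_n)\subset\cD$,
\item $\CV(r_n)\subset S$.
\end{enumerate}
If $|P|\le3$, or if $S$ has an interior point, we may take $r_n^{-1}(\infty)=P$.
\end{thmx}

The last sentence needs some hypothesis (Remark \ref{countable}). We now return to uniform approximation on compact sets. For $f\in A(K)$ define the compact set
\[
\Lambda(f):=f(\partial K)\cup\CV(f|_{\inter K})\subset f(K).
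\]

\begin{thmx}[Mergelyan with exact poles]\label{C}
Let $K\subset\C$ be compact with finitely many complementary components, let $P$ consist of one point from each component of $\Chat\setminus K$, and let $\cD\supset K$ be a domain. For all $f\in A(K)$ and $\eps>0$ there is a rational function $r$ with $\|r-f\|_K<\eps$ and
\begin{enumerate}
\item $r^{-1}(\infty)=P$,
\item $\CP(r)\subset\cD$,
\item $\CV(r)\subset N_\eps\Lambda(f)$.
\end{enumerate}
\end{thmx}

Taking $P=\{\infty\}$ gives Theorem \ref{BLthm} with $\Lambda(f)$ in place of $\widehat{f(K)}$. If $K$ is arbitrary and $f$ is holomorphic near $K$, add to $K$ those bounded complementary components that lie in both $\cD$ and the domain of $f$. Only finitely many components remain, and the image of the enlarged set lies in $\widehat{f(K)}$. So Theorem \ref{C} also gives \cite[Theorem B]{BL} with the poles placed exactly.

Our last result shows that $\Lambda(f)$ is the right set, and addresses whether $N_\eps$ is needed.

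\begin{thmx}[Removing $\eps$]\label{D}\leavevmode
\begin{enumerate}
\item Let $K$ be a finite union of disjoint closed Jordan domains, and $\cD\supset K$ a domain. Every $f\in A(K)$ is a uniform limit on $K$ of polynomials $p$ with $\CP(p)\subset\cD$ and $\CV(p)\subset\Lambda(f)$.
\item Let $K$ be a closed Jordan domain, and suppose $f\in A(K)$ has no holomorphic extension to a domain larger than $\inter K$. If $f$ is a uniform limit of polynomials with critical values in a closed set $S$, then $S\supset\Lambda(f)$.
\item There are a continuum $K$ with connected complement and a real-valued $f\in A(K)$ such that $\|p-f\|_K\ge1/100$ for every polynomial $p$ with real critical values. In particular, one cannot always achieve $\CV(p)\subset\widehat{f(K)}$.
\end{enumerate}
\end{thmx}

The main work is the proof of Theorem \ref{B}, which goes as follows. In Sections \ref{embed} and \ref{tame} we reduce to the case where $S$ is finite and $F$ takes values in $S$ only finitely often. Then $U$ is tiled by ideal polygons (Section \ref{sheets}). In Section \ref{define} we keep finitely many tiles and close them up to a sphere. We do this by inserting pieces of the Riemann surface of the logarithm, with numbers of turns proportional to harmonic measure. The resulting rational map has the correct critical values by construction. In Section \ref{verify} a length-area estimate shows that the uniformizing maps tend to the identity, with no need for dilatation bounds.

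We close with related work and the sources of our methods. Closing up a finite piece of a Riemann surface is a classical device \cite{Nev}. Adding sheets in order to balance harmonic measure is the idea behind Bishop's folding construction \cite{B14,B15}, on which \cite{BL} is based. The result closest to Theorem \ref{A} is due to Ivrii, Lin, Rohde and Sygal \cite{ILRS}. They find the limiting shape of the Shabat polynomials given by the regular truncations of the trivalent tree, and show that other truncations approximate any continuum. Approximation with control of singular values, for certain functions defined on the whole plane, is studied in \cite{MPR,Er}.

For a locally univalent function on a single analytic Jordan domain, the polynomial case of Theorem \ref{C} follows from a lemniscate construction used by Jatar and Ng \cite[Section 4]{JN}. D.~Bishop \cite{DB} proved that real functions on an interval can be approximated by real polynomials with all critical points in the interval; this contrasts with Theorem \ref{D}(3). A fixed point argument was used to place poles exactly by Bishop, Eremenko and Lazebnik \cite{BEL} in their work on lemniscates, and we use one too.

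\section{Embedding in a Rational Map}\label{embed}

In this section and the next, $S\subset\C$ is closed, $S^*:=S\cup\{\infty\}$, and distances on $\Chat$ are spherical. Without the condition on $\CV(R)$ the following statement is well known; see \cite{Ri}.

\begin{prop}\label{completion}
Let $F$ be a nonconstant holomorphic function on a domain $U$ with $\SV(F)\subset S$, and let $L\subset U$ be compact and connected. There are a rational map $R$ with $\CV(R)\subset S$ and a univalent map $\phi$ from a neighborhood of $L$ into $\Chat$ such that $R\circ\phi=F$.
\end{prop}

\begin{proof}
Call a unit speed path $\gamma$ in $\Chat$ \emph{outgoing} if
\[
\dist(\gamma(t),S^*)=\dist(\gamma(0),S^*)+t\quad\text{for all }t.
\]
A concatenation of outgoing paths is outgoing. Let $L^+$ be the union of $L$ and all paths in $U$ that start in $L$ and have outgoing image under $F$. This set is connected.

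We claim $L^+$ is relatively compact in $U$. Fix a compact neighborhood $L'\subset U$ of $L$. Since $F$ has discrete fibers, there is $\delta>0$ such that every path starting in $L$ whose image has length at most $\delta$ stays in $L'$. After time $\delta$, an outgoing path is a $1$-Lipschitz path of bounded length in the compact set $\{\dist(\cdot,S^*)\ge\delta\}$, over which $F$ is a covering. Such paths form a compact family, and lifts depend continuously on the path and the starting point. The claim follows.

Call $(R,\phi)$ \emph{admissible} if $R$ is rational, $\phi$ is univalent on a neighborhood of $L^+$, and $R\circ\phi=F$. To see that admissible pairs exist, choose $\beta\in C_c^\infty(U)$ equal to $1$ near $\overline{L^+}$, with $F'\neq0$ on $\supp\nabla\beta$. By Runge's theorem there is a rational $q$ so close to $F$ near $\supp\beta$ that $g:=q+\beta(F-q)$ is quasiregular on $\Chat$. The measurable Riemann mapping theorem gives $g=R\circ\phi$ with $(R,\phi)$ admissible.

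Take an admissible pair with the fewest critical points outside $R^{-1}(S^*)$, and suppose there are any. Among them choose $c$ so that $v:=R(c)$ is nearest to $S^*$. Let $\gamma$ be a shortest geodesic from $S^*$ to $v$. It is outgoing, and its interior contains no critical value of $R$. Let $T$ be the union of the lifts of $\gamma$ under $R$ that end at $c$.

Then $T\cap\phi(L^+)=\emptyset$. Indeed, suppose one of these lifts meets $\phi(L^+)$ before reaching $c$. Its $\phi$-preimage is then the beginning of an $F$-lift of the rest of $\gamma$. This $F$-lift continues up to $v$ because $\SV(F)\subset S$, and it stays in $L^+$. By uniqueness of lifts, $c\in\phi(L^+)$. But $c\in\phi(L^+)$ would make $v\notin S$ a critical value of $F$, which is impossible.

Cut the sphere along $T$. The lifts divide a neighborhood of $c$ into sectors. For each sector, glue together the two banks that bound it, matching points with equal values of $R$. Each component of $\Chat\setminus T$ is a polygon whose sides are glued in adjacent pairs, so it becomes a sphere, on which $R$ induces a branched covering. The point $c$ is replaced by unbranched points, and any new branching lies over $\gamma(0)\in S^*$. Uniformizing the sphere that contains $\phi(L^+)$ gives an admissible pair with fewer critical points outside the preimage of $S^*$, a contradiction.
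\end{proof}

\section{Approximation by Tame Mappings}\label{tame}

\begin{definition}
Let $E\subset\C$ be finite with $|E|\ge2$. A holomorphic function $F$ is \emph{$E$-tame} if $\SV(F)\subset E$ and $F^{-1}(E)$ is finite.
\end{definition}

\begin{prop}\label{tameapprox}
Let $S,U,F$ be as in Theorem \ref{B}. There are finite sets $E_j\subset S$, analytic regions $U_j$ whose boundary curves converge uniformly to those of $U$, and $E_j$-tame functions $F_j$ on $U_j$, such that $F_j\to F$ locally uniformly in $U$.
\end{prop}

\begin{proof}
The set $E_j$ chosen below may be replaced by any larger finite subset of $S$. We can therefore use the same $E_j$ in all components, and it suffices to treat connected $U$. We pass to subsequences without changing notation.

Fix $z_0\in U$, and call a univalent map \emph{normalized} if it has the form $(z-z_0)^{-1}+O(z-z_0)$ at $z_0$. Such maps form a normal family with univalent limits. Exhaust $U$ by smoothly bounded compact domains $L_n$ that are deformation retracts of $U$. Let $(R_n,\phi_n)$ be given by Proposition \ref{completion} for $L_n$. After a M\"obius change of variable, $\phi_n$ is normalized, and we may assume $\phi_n\to\phi$. Put $W:=\phi(U)$. We claim that
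\begin{equation}\label{dense}
\max_{x\in\partial W}\dist\bigl(x,R_n^{-1}(S^*)\bigr)\to0.
\end{equation}
If not, a subsequence of $(R_n)$ omits $S^*$ on a disc $\Delta$ about some $x\in\partial W$. By Montel's theorem it has a limit $G$ on $\Delta$, equal to $F\circ\phi^{-1}$ on $\Delta\cap W$. By Hurwitz's theorem $G$ omits $S^*$. Shrink $\Delta$ so that $G(\Delta)$ lies in a disc $D\subset\C\setminus S$, and pick $y\in\Delta\cap W$. Let $\psi:D\to U$ be the branch of $F^{-1}$ taking $G(y)$ to $\phi^{-1}(y)$. Then $\phi\circ\psi\circ G$ is the identity near $y$, hence on $\Delta$. So $x\in W$, a contradiction.

Fix $j$. By \eqref{dense} we can choose $n=n(j)>j$ and a finite set $E_j\subset S$, containing $\CV(R_n)$ and at least two points, with the following property. If $M:=\phi_n(L_j)$, then
\[
Z_j:=R_n^{-1}(E_j\cup\{\infty\})\setminus M
\]
meets every component of $\Chat\setminus M$ and comes within $1/j$ of every point of $\partial W$. Enlarge $L_j$ slightly, without changing $Z_j$, so that $\partial M$ misses $R_n^{-1}(E_j)$.

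Let $X:=\Chat\setminus R_n^{-1}(E_j\cup\{\infty\})$. Each complementary disc of $M$ contains a puncture of $X$, so $\pi_1(M\cap X)$ injects into $\pi_1(X)$. The corresponding covering surface of $X$ consists of a copy of $M\cap X$ with an annulus attached to each boundary curve. Fill in the punctures of this copy. We obtain a Riemann surface $Y_j\supset M$ homeomorphic to $U$, and a holomorphic map $\pi_j:Y_j\to\Chat\setminus Z_j$ which is the identity on $M$. By construction, $R_n\circ\pi_j$ is $E_j$-tame.

By Koebe's circle domain theorem there is a conformal map $\kappa_j$ of $Y_j$ onto a domain $C_j$ whose complement consists of finitely many disjoint closed discs or points. Choose it so that $k_j:=\kappa_j\circ\phi_{n(j)}$ is normalized on $L_j$. We may assume that $k_j\to\kappa$ in $U$ and that the complementary discs converge. Their limits are discs or points lying in distinct components of $\Chat\setminus\kappa(U)$. Let $C\supset\kappa(U)$ be the complement of these limits.

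The maps $\pi_j\circ\kappa_j^{-1}$ omit $Z_j$. By Montel's theorem they have a limit $\pi:C\to\Chat$, and $\pi\circ\kappa=\phi$. By Hurwitz's theorem $\pi$ omits $\partial W$, so $\pi(C)\subset W$. The map $\kappa\circ\phi^{-1}\circ\pi$ is the identity on $\kappa(U)$, hence on $C$. Thus $C=\kappa(U)$.

In particular no limit disc is a point, and by reflection $\kappa$ extends conformally to a neighborhood of $\overline U$. For large $j$ set
\[
U_j:=\kappa^{-1}(C_j),\qquad F_j:=R_{n(j)}\circ\pi_j\circ\kappa_j^{-1}\circ\kappa.
\]
Then $F_j$ is $E_j$-tame. On any compact subset of $U$ it equals $F\circ k_j^{-1}\circ\kappa$ for large $j$, and so it tends to $F$.
\end{proof}

\section{The Sheets of a Tame Mapping}\label{sheets}

In this section $F$ is $E$-tame on an analytic domain $U$. The covering $F:U\setminus F^{-1}(E)\to\C\setminus E$ is a local isometry of the hyperbolic metrics, which we take to have curvature $-1$.

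\begin{notation}\label{sheetnotation}
Join each $e\in E$ to $\infty$ by a simple hyperbolic geodesic $\gamma_e$ of $\C\setminus E$, with these geodesics pairwise disjoint. (Straighten a family of disjoint rays.) Their complement $\Sigma$ is an ideal polygon. Fix $\lambda>1$ so large that $E\subset D(0,\lambda)$ and each $\gamma_e$ crosses each circle $\{|w|=t\}$, $t\ge\lambda$, exactly once. Fix $w_0\in\Sigma$ with $|w_0|=2\lambda$.

A \emph{sheet} is a component of $F^{-1}(\Sigma)$, and its \emph{center} is its preimage of $w_0$. In a sheet, the component of $\{|F|>\lambda\}$ containing the center leads to an ideal vertex over $\infty$, which we call the \emph{exit} of the sheet. Finally, put $\delta(z):=\dist(z,\partial U)$ and $L(\rho):=\{z\in U:\delta(z)\ge\rho\}$.
\end{notation}

\begin{lem}\label{count}
There is $\alpha\ge1$ such that the following hold for all small $\rho$.
\begin{enumerate}
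\item At most $\rho^{-\alpha}$ sheets have closures meeting $L(\rho)$, and $\log|F|\le\rho^{-\alpha}$ on $L(\rho)$.
\item Every other sheet has diameter at most $\rho^{1/\alpha}$, and its ideal vertices are points of $\partial U$.
\item For each $\xi\in\partial U$, the disc $D(\xi,\rho)$ contains a sheet whose center is in $L(\rho^\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\delta_0$ with $F^{-1}(E)\subset L(2\delta_0)$. For $y\in U$ with $\delta(y)\le\delta_0$, let $d(y)$ be the hyperbolic distance from $y$ to $\partial L(\delta_0)$. At such points the hyperbolic density is comparable to $1/\delta(y)$, so $d(y)\asymp\log(\delta_0/\delta(y))$. Since $F(\partial L(\delta_0))$ is compact in $\C\setminus E$,
\begin{equation}\label{schottky}
\dist_{\C\setminus E}(w_0,F(y))\le d(y)+C.
\end{equation}
As $\dist_{\C\setminus E}(w_0,w)=\log\log|w|+O(1)$ for large $w$, this gives the bound on $\log|F|$.

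Suppose $y$ lies in the closure of a sheet with center $z$, at distance $t$ from $z$ within the sheet. Outside a compact set, $\Sigma$ consists of cusp sectors, so $t\le\dist_{\C\setminus E}(w_0,F(y))+C$. By \eqref{schottky}, if $\delta(y),\delta(z)\le\delta_0$ then
\begin{equation}\label{key}
t\le d(y)+C,\qquad d(z)\le2d(y)+C.
\end{equation}
Hence a sheet whose closure meets $L(\rho)$ has its center in $L(\rho^{C})$. The centers have disjoint hyperbolic discs of a fixed radius around them, and the hyperbolic area of $L(\rho)$ is $O(1/\rho)$. This proves (1).

For any other sheet, \eqref{key} gives $d(y)\ge t/2+d(z)/4-C$. A unit speed geodesic has Euclidean speed $O(\delta(y))=O(e^{-cd(y)})$ at $y$. So each geodesic in the sheet that starts at $z$ has Euclidean length $O(e^{-cd(z)/4})$. This proves (2).

For (3), let $\alpha$ be an exponent that works so far, and put $\rho_1:=(\rho/4)^\alpha$ and $\rho_2:=\rho^2\rho_1^\alpha$. All sheets have the same finite hyperbolic area, so those whose closures meet $L(\rho_1)$ have total area $O(\rho_1^{-\alpha})$. The set $D(\xi,\rho/2)\cap L(\rho_2)$ has area at least $c\rho/\rho_2=c\rho^{-1}\rho_1^{-\alpha}$. It therefore meets one of the other sheets. That sheet has diameter at most $\rho/4$, and its center is in $L(\rho_2^{C})$. Now increase $\alpha$.
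\end{proof}

Let $Q(\rho)$ be the interior of the union of the closures of the sheets counted in Lemma \ref{count}(1). It is connected and contains $L(\rho)$.

\begin{lem}\label{polygon}
For small $\rho$, the domain $Q=Q(\rho)$ is obtained from $U$ by cutting off finitely many small discs along disjoint crosscuts. These crosscuts, the \emph{edges} of $Q$, are lifts of the geodesics $\gamma_e$, and they form one closed chain along each component of $\partial U$. The map $F$ extends continuously to $\overline Q\to\Chat$. The vertices of each chain alternate between \emph{infinite vertices}, where $F=\infty$, and \emph{finite vertices}, where $F=e\in E$ and both edges lie over $\gamma_e$.
\end{lem}

\begin{proof}
The set $\partial Q\cap U$ consists of finitely many sides of sheets as in Lemma \ref{count}(2). Near a point of $\partial U$, a local inverse of the universal covering of $U\setminus F^{-1}(E)$ extends conformally across $\partial U$. In this chart each side is a small circular arc orthogonal to the boundary. It cuts off a disc, which is disjoint from $Q$ because $Q$ is connected. The hyperbolic area of $Q$ is finite, so $\overline Q$ contains no arc of $\partial U$, and the edges form closed chains.

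Two edges with a common endpoint are asymptotic geodesics. Hence $F$ maps the corner of $Q$ between them into a single cusp of $\C\setminus E$. The remaining claims follow, since each edge has one end over $E$ and one over $\infty$.
\end{proof}

\section{Defining the Rational Maps $r_N$}\label{define}

This section and the next prove the tame case of Theorem \ref{B}.

\begin{prop}\label{tamecase}
Let $U,\cD,P$ be as in Theorem \ref{B}, with $P=\{P_1,\dots,P_m\}$ and $P_1=\infty$. Let $F$ be $E$-tame on $U$. Then there are rational maps $r_N\to F$, locally uniformly in $U$, with $\CP(r_N)\subset\cD$ and $\CV(r_N)\subset E$. They have exactly $m$ poles: one is $\infty$, and the others converge to $P_2,\dots,P_m$.
\end{prop}

We first make $\overline U$ connected. Remove $P$ from $\cD$ and fix $e_0\in E$. By Lemma \ref{count}(3), the vertices of sheets over $e_0$ are dense in $\partial U$. If $\overline U$ is disconnected, take a smooth arc in $\cD\setminus\overline U$ joining two such vertices on different components of $\overline U$. Thicken it to an analytic Jordan domain whose closure lies in $\cD$ and meets $\overline U$ only at these two \emph{contact points}. (Start with a smooth domain having quadratic contact, and approximate its boundary in $C^2$, keeping the two points and tangents.) On this domain define $F$ to be a universal covering of $\C\setminus E$ for which both contact points are vertices over $e_0$. This is possible because automorphisms of the disc act transitively on pairs of distinct boundary points.

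Add the new domain to $U$ and repeat, using new contact points each time, until $\overline U$ is connected. No step disconnects a complementary component. Thus $\Chat\setminus\overline U$ has simply connected components $\Omega_k\ni P_k$, $1\le k\le m$. Let
\[
\Phi_k:\Omega_k\to\Chat\setminus\overline{\mathbb D},\qquad \Phi_k(P_k)=\infty,
\]
be conformal. Then $\Phi_k$ extends conformally across $\partial\Omega_k$ away from the contact points.

\begin{notation}
We apply Section \ref{sheets} in every component of $U$, with the same $\gamma_e,\lambda,w_0$ and $\alpha$. For large $N$ put
\[
\rho_N:=N^{-2\alpha-1},\qquad n:=N^2\lceil\rho_N^{-\alpha}\rceil.
\]
Let $Q$ and $L_N$ be the unions, over the components of $U$, of the sets $Q(\rho_N)$ and $L(\rho_N)$. Implied constants will not depend on $N$. By Lemma \ref{count},
\begin{equation}\label{sizes}
\#\{\text{sheets in }Q\}=O(n/N^2),\quad \max_{L_N}\log|F|\le n/N^2,\quad \log n=O(\log N).
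\end{equation}
\end{notation}

For large $N$, each contact point is a finite vertex over $e_0$ for both components of $Q$ that it touches. The component $\Omega_k'$ of $\Chat\setminus\overline Q$ containing $\Omega_k$ is therefore a polygon whose corners are alternately finite and infinite. They occur in the same cyclic order as on $\partial\Omega_k$, and the two edges at each finite corner lie over the same $\gamma_e$.

Join $P_k$ to each infinite vertex on $\partial\Omega_k$ by the $\Phi_k$-preimage of a radial ray, and collapse this star to a point. Do this for every $k$. The quotient is again a sphere, in which $\Omega_k'$ has been divided into bigons, one for each finite corner. Consider the bigon between consecutive infinite vertices $b,b'$. Let $2\pi\omega$ be the length of the corresponding arc from $\Phi_k(b)$ to $\Phi_k(b')$, and put
\begin{equation}\label{nu}
\nu:=\lceil n\omega\rceil\ge1.
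\end{equation}
The two edges of the bigon border $Q$ along opposite banks of some $\gamma_e$. Replace the bigon by a \emph{spiral} of $\nu$ copies of the plane slit along $\gamma_e$, glued end to end as in the Riemann surface of $\log(w-e)$. Attach the two free banks of the spiral to the two edges.

The map $F$ on $\overline Q$ and the projections of the spirals together define a branched covering $r_N$ from a topological sphere onto $\Chat$. Pull back the complex structure and uniformize, so that $r_N$ becomes rational. It has exactly $m$ poles, namely the collapsed stars, and $\CV(r_N)\subset E$. The inclusion of $Q$ becomes a univalent map $\chi_0$ with
\begin{equation}\label{chi0}
r_N\circ\chi_0=F\quad\text{on }Q.
\end{equation}

\begin{lem}\label{position}
For $1\le k\le m$ there is a conformal map $\chi_k$ of $\Omega_k$ onto the component of $\{|r_N|>\lambda\}$ containing the $k$th pole, with the following properties.
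\begin{enumerate}
\item $|r_N\circ\chi_k|=\lambda|\Phi_k|^{n_k}$, where $n_k=n+O(n/N^2)$.
\item If a sheet in $Q$ has center $z$ and exit $b\in\partial\Omega_k$, then $\chi_0(z)=\chi_k(z')$, where
\[
|\Phi_k(z')|=2^{1/n_k},\qquad \arg\Phi_k(z')=\arg\Phi_k(b)+O(N^{-2}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
There are no critical values with $\lambda\le|w|<\infty$. So on this component $r_N$ is conformally equivalent to a power map, of some degree $n_k$. This defines $\chi_k$ up to a rotation in the coordinate $\Phi_k$. In that coordinate the $n_k$ preimages of $w_0$ are equally spaced on the circle of radius $2^{1/n_k}$.

This circle passes alternately through the spirals and through the corners of $Q$ at its infinite vertices, in the cyclic order of $\partial\Omega_k$. A spiral contains $\nu$ preimages of $w_0$. By \eqref{sizes}, all the corners together contain $O(n/N^2)$ preimages, and the rounding errors in \eqref{nu} also sum to $O(n/N^2)$. Hence $n_k=n+O(n/N^2)$. Likewise, the number of preimages between two centers with exits $b$ and $b'$ is
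\[
\frac n{2\pi}\bigl(\arg\Phi_k(b')-\arg\Phi_k(b)\bigr)+O(n/N^2).
\]
Choosing the rotation so that (2) holds for one center, we obtain it for all.
\end{proof}

\section{Verifying that $r_N$ Converges to $F$}\label{verify}

The maps $\chi_0,\dots,\chi_m$ depend on $N$. We fix the uniformization by requiring $\chi_1(z)=z+O(1/z)$ at $\infty$, and we will show that all of them tend to the identity.

By the area theorem applied to $\chi_1\circ\Phi_1^{-1}$, the complement of $\chi_1(\{|\Phi_1|>t\})$ lies in a disc depending only on $t>1$. So $\chi_1$ is uniformly bounded on bounded sets, and $\chi_2,\dots,\chi_m$ are uniformly bounded. On $\chi_1(\{|\Phi_1|>2\})$ we have $|r_N|>2^{n_1}$, which exceeds $\max_{L_N}|F|$ by \eqref{sizes}. Hence $\chi_0$ is uniformly bounded on $L_N$.

Pass to a subsequence along which $\chi_0$ converges in $U$ and each $\chi_k$ converges in $\Omega_k$. The limits define one holomorphic function $\chi$ on $\C\setminus\partial U$. It is bounded on bounded sets, and $\chi(z)=z+O(1/z)$ at $\infty$.

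We need a standard estimate. If $h$ is univalent on a simply connected domain $V$ with hyperbolic distance $d_V$, then
\begin{equation}\label{dirichlet}
|h(a)-h(b)|^2\le\frac1\pi\area(h(V))\,d_V(a,b).
\end{equation}
Indeed, for $V=\mathbb D$ and $h=\sum c_jz^j$, the Cauchy--Schwarz inequality gives $|h(t)-h(0)|^2\le\sum j|c_j|^2\cdot\log\frac1{1-t^2}$ for $0<t<1$.

\begin{lem}\label{glue}
The function $\chi$ extends holomorphically across every point of $\partial U$ that is not a contact point.
\end{lem}

\begin{proof}
Suppose the point lies on $\partial\Omega_k$. Near it we use the coordinate $x+iy=\log\Phi_k$, translated so that the point is $0$. On a small square $[-a,a]^2$, the set $U$ corresponds to $x<0$ and $\Omega_k$ to $x>0$. Write $h_N^-$, $h_N^+$ and $h$ for $\chi_0$, $\chi_k$ and $\chi$ in this coordinate. Divide $[-a,a]$ into $N$ equal intervals $J_j$, with midpoints $y_j$.

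By Lemma \ref{count}(3) there is a sheet within distance $N^{-2}$ of the boundary point with coordinate $iy_j$, whose center lies in $L(N^{-2\alpha})$. This sheet is in $Q$. Let $\zeta_j^-$ be the coordinate of its center, and $\zeta_j^+$ the coordinate of the point $z'$ given by Lemma \ref{position}(2). Then
\[
h_N^-(\zeta_j^-)=h_N^+(\zeta_j^+),\qquad \zeta_j^\pm=iy_j+O(N^{-2}),
\]
and
\[
\re\zeta_j^-\le-cN^{-2\alpha},\qquad \re\zeta_j^+=(\log2)/n_k.
\]
Fix $0<\eta<a/2$ and consider the open rectangles
\[
V_j^-:=(-2\eta,\tfrac12\re\zeta_j^-)\times J_j,\qquad V_j^+:=(0,2\eta)\times J_j.
\]
They are pairwise disjoint, and for large $N$ the $V_j^-$ correspond to subsets of $L_N$. Since the maps $h_N^\pm$ are univalent and uniformly bounded there, $\sum_j\area(h_N^\pm(V_j^\pm))=O(1)$.

The hyperbolic density of a domain is at most twice the reciprocal of the distance to its boundary. Integrating horizontally and using $\log n=O(\log N)$, we find
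\[
d_{V_j^\pm}(\zeta_j^\pm,\pm\eta+iy_j)\le C(\eta N+\log N)
\]
for large $N$, with $C$ independent of $\eta$. Apply \eqref{dirichlet} on both sides and sum over $j$:
\[
\frac1N\sum_{j=1}^N\bigl|h_N^+(\eta+iy_j)-h_N^-(-\eta+iy_j)\bigr|^2\le C\Bigl(\eta+\frac{\log N}N\Bigr).
\]
The maps converge uniformly on the segments $x=\pm\eta$, so letting $N\to\infty$ gives
\begin{equation}\label{jump}
\int_{-a}^a|h(\eta+iy)-h(-\eta+iy)|^2\,dy\le C\eta.
\end{equation}
For a test function $\varphi$ supported in the square, Stokes' theorem gives
\[
2\iint_{|x|>\eta}h\,\bar\partial\varphi\,dx\,dy=\int_{-a}^a\bigl[(h\varphi)(-\eta+iy)-(h\varphi)(\eta+iy)\bigr]dy.
\]
By \eqref{jump} and the boundedness of $h$, the right side tends to $0$ with $\eta$. So $h$ is holomorphic by Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tamecase}]
The finitely many contact points are removable for the bounded function $\chi$. So $\chi$ is entire, and its normalization forces $\chi(z)=z$. By \eqref{chi0}, $r_N\to F$ in $U$. The poles of $r_N$ are the points $\chi_k(P_k)\to P_k$, and $\chi_1(P_1)=\infty$. Each compact subset of $\Omega_k$ lies in $\chi_k(\Omega_k)$ for large $N$, and this set contains no point of $\CP(r_N)$. Thus $\CP(r_N)$ accumulates only on $\overline U\subset\cD$.
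\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

We will use the following fact. If $U$ is bounded and $F$ is holomorphic in $U$ and continuous on $\overline U$, then
\begin{equation}\label{sv}
\SV(F|_U)\subset F(\partial U)\cup\CV(F|_U),
\end{equation}
because $F$ is a proper local homeomorphism over the complement of this compact set.

\begin{proof}[Proof of Theorem \ref{B}]
After a M\"obius change of variable, $P=\{P_1,\dots,P_m\}$ with $P_1=\infty$. Apply Proposition \ref{tameapprox}, apply Proposition \ref{tamecase} to each $F_j$, and take a diagonal sequence. This gives (1)--(3), with poles $\infty$ and $P_{k,n}\to P_k$ for $k\ge2$. By first shrinking $\cD$, we can keep all the sets $\CP(r_n)$ in one compact subset of $\cD$. If $m\le3$, precomposing with M\"obius maps that tend to the identity places the poles exactly.

Now let $s$ be an interior point of $S$. Choose small discs $B_2,\dots,B_m$, with centers $a_j$ and disjoint closures in $\cD\setminus(\overline U\cup P)$. Add them to $U$, and set $F(z):=s+(z-a_j)^2$ on $B_j$. By \eqref{sv} the hypotheses still hold. Let $(r_n)$ be as above for this enlarged $U$.

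Take $\beta_j\in C_c^\infty(B_j)$ equal to $1$ near $a_j$. For small $t\in\C^{m-1}$ and large $n$, the map
\[
g_{n,t}:=r_n+\sum_{j=2}^m t_j\beta_j
\]
is quasiregular. It has the same poles and branch points as $r_n$. Its finite branch values lie in $S$, since only values close to $s$ are moved. Let $\psi_{n,t}(z)=z+O(1/z)$ be the quasiconformal map with the same Beltrami coefficient as $g_{n,t}$, so that $g_{n,t}\circ\psi_{n,t}^{-1}$ is rational.

As $n\to\infty$, these coefficients converge uniformly to $\mu_t$, which equals $t_j\bar\partial\beta_j/(F'+t_j\partial\beta_j)$ on $\supp\nabla\beta_j$ and vanishes elsewhere. We use the dependence of solutions of the Beltrami equation on parameters \cite[Chapter V]{Ah}. The maps $\psi_{n,t}$ are continuous in $t$, and converge uniformly to a map $\psi_t$ that is holomorphic in $t$. For $z$ outside the discs $B_j$,
\[
\psi_t(z)=z+\frac1\pi\iint\frac{\mu_t(\zeta)}{z-\zeta}\,dA(\zeta)+O(|t|^2)=z+\sum_{j=2}^m\frac{t_j}{2(a_j-z)}+O(|t|^2).
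\]
The Cauchy matrix $\bigl(1/(a_j-P_k)\bigr)_{j,k\ge2}$ is invertible. So $t\mapsto(\psi_t(P_k))_{k\ge2}$ is a local homeomorphism at $0$. It is the uniform limit of the continuous maps $t\mapsto(\psi_{n,t}(P_{k,n}))_{k\ge2}$. By Brouwer's theorem there are parameters $t(n)\to0$ with $\psi_{n,t(n)}(P_{k,n})=P_k$ for all $k\ge2$. Since $\psi_{n,t(n)}$ tends uniformly to the identity, the rational maps $g_{n,t(n)}\circ\psi_{n,t(n)}^{-1}$ have all the required properties for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that $U\neq\C$. It is enough to approximate $F$ on one compact set, so we may assume $U$ has finitely many components. Let $\tau$ be a Riemann map from $\mathbb D$ onto one of them.

If $F\circ\tau$ is a constant $s\in S$, choose $s'\in S\setminus\{s\}$. Replace $F\circ\tau$ by a universal covering of $\C\setminus\{s,s'\}$ whose value at $0$ is close to $s$. As this value tends to $s$, these coverings tend to the constant $s$, by the theorems of Montel and Hurwitz. So we may assume $F$ is nonconstant on each component.

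For $t<1$, replace $F$ by $F\circ\tau(\tau^{-1}(z)/t)$ on $\tau(t\mathbb D)$. This function has singular values in $S$ and tends to $F$ as $t\to1$. Doing so in each component produces an analytic region with connected complement and with closure in $\cD$. Theorem \ref{B} with $P=\{\infty\}$ now applies.

Let $U=\C$. The case of a polynomial $F$ is trivial. Otherwise Picard's theorem gives distinct points $a_n,b_n\in F^{-1}(S)$ tending to $\infty$. Let $\pi_n$ be the universal covering of $\C\setminus\{a_n,b_n\}$ by a disc centered at $0$, with $\pi_n(0)=0$ and $\pi_n'(0)=1$. Its inverse branch at $0$ is univalent on discs that exhaust $\C$. By Koebe's theorem this branch, and hence $\pi_n$, tends to the identity. Since $\SV(F\circ\pi_n)\subset S$, the previous case applies to $F\circ\pi_n$.

For the converse, let $(p_n)$ be the given sequence. Let $U$ be the component containing $V$ of the open set on which $(p_n)$ is locally bounded. By the maximum principle $U$ is simply connected, and by Vitali's theorem $p_n$ converges in $U$ to some $F$.

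Let $D\subset\C\setminus S$ be a disc and $z_0\in F^{-1}(D)$. By Hurwitz's theorem $F'(z_0)\neq0$. For large $n$, let $\psi_n:D\to\C$ be the branch of $p_n^{-1}$ taking $p_n(z_0)$ to $z_0$. These maps are univalent, and near $F(z_0)$ they converge to a local inverse of $F$. By Koebe's theorem they converge on all of $D$ to a univalent map $\psi$. Then $(p_n)$ is locally bounded on $\psi(D)$, so $\psi(D)\subset U$ and $F\circ\psi=\mathrm{id}$. Thus $F$ maps the component of $F^{-1}(D)$ containing $z_0$ conformally onto $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $K$ has finitely many complementary components, Mergelyan's theorem \cite[Chapter II]{Ga} gives nonconstant rational functions $q_n$, with poles off $K$, that converge to $f$ uniformly on $K$. If critical points $c_n\in K$ of $q_n$ converge to $c$, then $c\in\partial K$ or $f'(c)=0$. In both cases $q_n(c_n)\to f(c)\in\Lambda(f)$. So we can fix $q=q_n$ with $\|q-f\|_K<\eps/2$ and
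\[
q(\partial K)\cup q(\CP(q)\cap K)\subset N_{\eps/2}\Lambda(f).
\]
In each component of $\Chat\setminus K$ take a large closed subdomain with analytic boundary that contains the point of $P$ in its interior. Let $U\supset K$ be the complement of their union. If the subdomains are large enough, then $\overline U\subset\cD$, the function $q$ has no poles or critical points in $\overline U\setminus K$, and $q(\partial U)\subset N_{\eps/2}\Lambda(f)$. By \eqref{sv}, $\SV(q|_U)\subset S:=\overline{N_{\eps/2}\Lambda(f)}$. This set has interior, so Theorem \ref{B} applied to $q|_U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
(1) If $\Lambda(f)$ is a single point, then $f$ is constant and we use $f+z/n$. Otherwise, surround each component of $K$ by a level curve of its exterior Riemann map, and let $U_n\supset K$ be the union of the enclosed Jordan domains. The curves can be taken to converge uniformly to the boundary curves of $K$. By Rad\'o's theorem \cite[Theorem 2.11]{Po}, the normalized Riemann maps of the enclosed domains then converge uniformly on $\overline{\mathbb D}$. Hence there are conformal maps $\phi_n:U_n\to\inter K$ that tend to the identity uniformly on $K$. By \eqref{sv}, $\SV(f\circ\phi_n)\subset\Lambda(f)$. Apply Theorem \ref{A} to $f\circ\phi_n$.

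(2) By the converse part of Theorem \ref{A}, $\SV(f|_{\inter K})\subset S$. In particular $S$ contains the critical values of $f$. Suppose $\xi\in\partial K$ and $f(\xi)\notin S$. Take a disc $D\subset\C\setminus S$ about $f(\xi)$. A short arc in $\inter K$ ending at $\xi$ lies in the image of a single branch $\psi:D\to\inter K$ of $f^{-1}$. Then $\xi=\psi(f(\xi))\in\inter K$, a contradiction.

(3) Let $Y:=\{0\}\cup\{\pm j^{-1/4}:j\ge1\}$, and let $K$ be the comb
\[
K:=([-2,2]\times Y)\cup(\{-2\}\times[-1,1]).
\]
It is a continuum with empty interior and connected complement, so $f(z):=\re z$ belongs to $A(K)$. Let $B$ be the $1$-neighborhood of the real interval $I:=[-1,1]$. Then $\area(B)\le8$, and the spacing of $Y$ gives
\begin{equation}\label{thin}
\dist(z,K)\le|\im z|^5\quad\text{for }z\in B.
\end{equation}
Let $p$ be a nonconstant polynomial with real critical values and $|\im p|<1$ on $K$. We will show that the interval $J:=\re p(I)$ has length at most $192$. Define
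\[
\Theta(x):=\int_{-\infty}^{\infty}\ \sum_{z\in B,\ p(z)=x+iy}|p'(z)|^{-2}\,dy.
\]
By a change of variables, $\int\Theta\,dx=\area(B)$. So it suffices to prove that $\Theta(x)\ge1/24$ for each $x\in J\setminus\CV(p)$.

Choose $z_0\in I$ with $p(z_0)=x+iy_0$. We may assume $0\le y_0<1$, the other sign being symmetric. Let $\psi$ be the branch of $p^{-1}$ with $\psi(x+iy_0)=z_0$. It is defined near $x$ and is univalent on the upper half-plane. Put $z_1:=\psi(x+2i)$ and $d:=|z_1-z_0|>0$. If $d\ge1$, the curve $\psi(x+iy)$, $y_0\le y\le2$, has length at least $1$ in $B$. The Cauchy--Schwarz inequality then gives $\Theta(x)\ge1/2$.

Suppose $d<1$. The image of $D(x+2i,1)$ under $\psi$ misses $K$. By \eqref{thin} and the Koebe quarter theorem, $|\psi'(x+2i)|\le4d^5$. The Koebe growth theorem in the half-plane now gives
\[
|\psi(x+iy)-z_1|\le\frac{4|\psi'(x+2i)|}{y^2}\le\frac{16d^5}{y^2}\quad\text{for }0<y\le2.
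\]
So $|\psi(x+iy)-z_1|\le d/2$ for $y_1\le y\le2$, where $y_1:=\min(2,6d^2)$. Hence $y_0<y_1$, and the arc $\psi(x+iy)$, $y_0\le y\le y_1$, has length at least $d/2$ in $B$. By the Cauchy--Schwarz inequality, $\Theta(x)\ge(d/2)^2/(6d^2)=1/24$. This proves $|J|\le192$.

Finally, suppose $p$ has real critical values and $\|p-f\|_K<1/100$. Then the bound applies to $100p$, whereas $\re(100p)(I)$ has length at least $198$. This is a contradiction.
\end{proof}

\begin{rem}\label{countable}
Up to precomposition with M\"obius maps, there are finitely many rational maps of a given degree with a given finite set of critical values. So if $S$ is countable, the cross-ratios of poles of rational maps with $\CV(r)\subset S$ form a countable set. For such $S$ and a generic $P$ with $|P|\ge4$, the poles in Theorem \ref{B} cannot be placed exactly.
\end{rem}

\begin{rem}
The function in Theorem \ref{D}(3) is not holomorphic in a neighborhood of $K$. We have not decided whether $\CV(p)\subset f(K)$ can be achieved for every compact $K$ with connected complement when $f$ is holomorphic near $K$. Theorem \ref{D}(1) proves this for finite unions of disjoint closed Jordan domains, and Theorem \ref{C} proves it up to $\eps$ in general.
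\end{rem}

\end{document}
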